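\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}

\title{Density of Binary Disc Packings:\\ Sharper Bounds and Exact Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve both the lower and the upper bounds on the maximal density $\delta(r)$ of plane packings by discs of radii $1$ and $r$.
A periodic packing with $13$ discs per fundamental domain is denser than the hexagonal packing up to $r=0.5577$, whereas the known interval stopped at $0.5510$.
A closed formula improves Florian's upper bound for every $r<0.11$, the range left out by Fernique's computations, and gives the rate of convergence of $\delta(r)$ as $r\to0$.
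Finally, we determine $\delta(r)$ exactly in neighborhoods of $2/\sqrt3-1$ and of $5-2\sqrt6$, which settles one case of a conjecture of Fernique.
\end{abstract}

\section{Introduction}

A \emph{binary packing} is a family of discs in the plane, of radius $1$ (\emph{large}) or $r\in(0,1)$ (\emph{small}), with disjoint interiors.
Its \emph{density} is the upper limit, as $K\to\infty$, of the fraction of $[-K,K]^2$ that it covers.
We write $\delta(r)$ for the supremum of these densities.
For equal discs the optimum is $\delta_1:=\pi/(2\sqrt3)\approx0.9069$, attained by the hexagonal packing \cite{FT43}.

Where is $\delta(r)$ known?
Blind \cite{Bli69} showed that $\delta(r)=\delta_1$ for $r\ge0.743$, and Fernique \cite{Fer21} proved the same equality, by computer, on
\[
[0.4445,0.4532]\cup[0.4917,0.5145]\cup[0.5666,0.6270]\cup[0.6468,1).
\]
The only other known values are at the nine ratios $r_1>\dots>r_9$ which admit a packing with a triangulated contact graph \cite{Ken06,Hep00,Hep03,Ken04,BF22}.
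Three of them will matter here:
\[
r_2\approx0.54515,\qquad r_8=\tfrac2{\sqrt3}-1\approx0.15470,\qquad r_9=5-2\sqrt6\approx0.10102 .
\]
For $r_8$ and $r_9$, an optimal packing has respectively one and three small discs in each hole of the hexagonal packing of large discs.
Elsewhere, the best bounds that we know of are those of \cite{Fer21}; see also the survey \cite{Fer23}.

We use the following notation throughout:
\[
R:=1+r,\quad b:=\sqrt{1+2r},\quad s:=\sqrt{r^2+2r},\quad \lambda:=\sqrt3\,r^2,
\]
\[
\alpha:=\arcsin\frac rR,\qquad \gamma:=\arccos\frac1R .
\]
A triangle of disc centers has \emph{type} $111$, $11r$, $1rr$ or $rrr$ according to the radii, and it is \emph{tight} if the three discs are mutually tangent.
The tight triangles of these types have areas $\sqrt3$, $s$, $rb$ and $\lambda$.
The angle at a large vertex is $\gamma$ for type $11r$ and $2\alpha$ for type $1rr$.

We begin with lower bounds.
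By \cite[Cor.~1]{Fer21}, $\delta(r)>\delta_1$ on an interval $(a_2,a_3)$ containing $r_2$, with $a_2\approx0.5165$ and $a_3\approx0.5510$.
Between $a_3$ and $0.5666$ the lower bound given there is only $\delta_1$, and the existence of a better construction to the right of $r_2$ is left open.
Section~\ref{sec:lower} provides one.

\begin{theorem}\label{th:lower}
For $r_2\le r\le0.56$,
\[
\delta(r)\ge L(r):=\frac{\pi(7+6r^2)}{6\sqrt3+2\lambda+6rb+6s+3R^2\sin(2\alpha+2\gamma-\frac\pi3)} .
\]
Moreover, $L(r)>\delta_1$ for $r_2\le r\le0.5577$.
\end{theorem}

For instance, $L(0.551)\approx0.9091$.
More than $40\%$ of the gap between $a_3$ and $0.5666$ is thus decided:

\begin{corollary}
The inequality $\delta(r)>\delta_1$ holds on $(a_2,0.5577]$.
\end{corollary}

We turn to upper bounds.
Florian \cite{Flo60} proved that $\delta(r)\le F(r)$, where $F(r)$ is the density in the tight triangle of type $1rr$.
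The computations of \cite{Fer21} improve on this only from $r=0.11$ upwards.
As $r\to0$, $F(r)$ tends to $1$, while $\delta(r)$ tends to
\[
\delta_\infty:=1-(1-\delta_1)^2\approx0.9913 .
\]
This constant goes back to Fejes T\'oth \cite{FT53}, and the convergence is proved in all dimensions by de Laat \cite{Laa16}.
Section~\ref{sec:upper} gives a bound which is smaller than both $F(r)$ and $\delta_\infty$ (Table~\ref{tab:U}).
Set
\[
\mu:=\frac{rb-\lambda}{\alpha},\qquad C:=\sqrt3-\frac\pi2\mu-\lambda,\qquad \sigma_0:=s-\mu\gamma-\lambda,
\]
\[
\Delta:=\sqrt{3+4r-4r^2}-\sqrt3 .
\]

\begin{theorem}\label{th:upper}
For $0<r<r_8$,
\[
\delta(r)\le U(r):=\delta_1\left(1+\max\left\{\frac{C-3\sigma_0}{\sqrt3},\ \frac{C}{\sqrt3+3\Delta}\right\}\right).
\]
One has $U(r)<F(r)$ on this whole interval, and $U(r_9)=\delta(r_9)$.
\end{theorem}

\begin{corollary}\label{cor:rate}
For $0<r<r_8$,
\[
(2-\sqrt{3+6r})\,\delta_1^2\,r\ \le\ \delta_\infty-\delta(r)\ \le\ (2+r)\,\delta_1^2\,r .
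\]
\end{corollary}

\begin{table}[hbt]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$r$ & $0.01$ & $0.05$ & $0.08$ & $r_9$ & $0.11$\\
\hline
$F(r)$ & $0.9959$ & $0.9811$ & $0.9717$ & $0.9659$ & $0.9636$\\
$U(r)$ & $0.9886$ & $0.9764$ & $0.9679$ & $0.9625$ & $0.9603$\\
\hline
\end{tabular}
\caption{Florian's bound and the bound of Theorem~\ref{th:upper}, rounded up.}
\label{tab:U}
\end{table}

Can the two bounds be made to meet?
Fernique conjectured that his lower bound is exact in a neighborhood of each of $r_4,\dots,r_8$ \cite[Section~4]{Fer21}.
Section~\ref{sec:exact} proves this for $r_8$, as well as the corresponding statement for $r_9$.

\begin{theorem}\label{th:exact}
There is an $\varepsilon>0$ such that
\[
\delta(r)=\begin{cases}
\delta_1(1+6r^2) & \text{for } r_9-\varepsilon\le r\le r_9,\\[1mm]
\dfrac{4\delta_1(1+6r^2)}{(r+\sqrt{3+6r})^2} & \text{for } r_9\le r\le r_9+\varepsilon,\\[4mm]
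\delta_1(1+2r^2) & \text{for } r_8-\varepsilon\le r\le r_8,\\[1mm]
\dfrac{\pi(1+2r^2)(1+r)^2}{8\sqrt{r^2+2r}} & \text{for } r_8\le r\le r_8+\varepsilon.
\end{cases}
\]
\end{theorem}

To our knowledge, these are the first intervals on which $\delta$ is known and exceeds $\delta_1$.
The proofs use no computer search: the only numerical input is the value of elementary functions at a few points.
What remains open is listed in Section~\ref{sec:discussion}.

\section{Lower bounds by flowing a shield tiling}
\label{sec:lower}

\subsection{Principle}

\emph{Flowing} a packing means changing $r$ while keeping most contacts, a method due to Fejes T\'oth \cite{FT64}.
For $r=r_2$, the triangulated packings correspond to tilings by equilateral triangles and \emph{shields}, which are hexagons of large discs enclosing three small ones.
These tilings are described in \cite{FHS21,FS23}, and they also appear in \cite{FJFS20} for smaller ratios.

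When $r$ grows beyond $r_2$, three sides of each shield have to be stretched, and this wastes area in any triangle lying against them.
We therefore start from the known tiling in which each shield shares three sides with other shields, and we stretch only those sides.
This tiling is not the densest one at $r_2$, but it loses density slowly.
Its fundamental domain has $13$ discs, one more than the limit of the numerical search in \cite{FJFS20}.

\subsection{The flow}

Let $r_2\le r\le0.56$, and let $P_1P_2P_3$ be a tight triangle of type $rrr$, with indices modulo $3$.
Glue a tight triangle $P_iP_{i+1}Y_i$ of type $1rr$ on each side.
Then glue a tight triangle $P_iY_iX_i$ of type $11r$ on each segment $P_iY_i$.
The angle left at $P_i$, between $Y_{i-1}$ and $X_i$, is
\[
\varphi=2\pi-\frac\pi3-2\Big(\frac\pi2-\alpha\Big)-(\pi-2\gamma)=2\alpha+2\gamma-\frac\pi3 .
\]
Fill it with the triangle $P_iY_{i-1}X_i$.
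The ratio $r_2$ is the one for which this triangle is tight, that is, $\varphi=\pi-2\gamma$.
Since $\alpha$ and $\gamma$ increase with $r$, we have $\varphi\ge\pi-2\gamma$, so $|Y_{i-1}X_i|\ge2$.
Also $80^\circ<\varphi<83^\circ$.

We obtain a shield $X_1Y_1X_2Y_2X_3Y_3$ of area $\lambda+3rb+3s+\frac32R^2\sin\varphi$.
Its sides $X_iY_i$ have length $2$, and its three other sides have equal lengths.
Its angles at $X_i$ and $Y_i$ add up to $4\pi/3$.

Now color the tiling by regular hexagons properly with three colors.
Replace the tiles of the first color by regular hexagons of side $2$.
Replace all other tiles by copies of the shield, all with the same orientation, whose sides $X_iY_i$ face the regular hexagons.
Two adjacent shields run through their common side in opposite directions, so each end of this side is a vertex $X$ of one shield and a vertex $Y$ of the other.
The angles at each vertex thus add up to $4\pi/3+2\pi/3=2\pi$.
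The glued surface is flat, complete and simply connected, so we have a periodic tiling of the Euclidean plane.

Put small discs at the points $P_i$.
Put large discs at the vertices of the tiling and at the centers of the regular hexagons, which we cut into six triangles each.
In the resulting triangulation, every triangle is acute, each side is at least the sum of the radii at its ends, and each altitude exceeds the radius at its vertex.
(The triangles which are not equilateral have two sides of length $R$ and an apex angle between $41^\circ$ and $83^\circ$, so their altitudes exceed $1$.)
Hence each disc stays within the triangles around its center, and the discs form a packing.

\subsection{Computation}

A fundamental domain consists of one regular hexagon and two shields.
It carries $7$ large discs and $6$ small ones, so the density is $L(r)$.
The inequality $L(r)>\delta_1$ is equivalent to
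\[
G(r):=4\sqrt3+5\lambda-3rb-3s-\tfrac32R^2\sin\varphi>0 .
\]
On $[r_2,0.56]$ we have $(5\lambda)'<9.7$, $(rb)'>1$, $s'>1$ and $(R^2\sin\varphi)'>2R\sin\varphi>3$.
Thus $G$ is decreasing.
At $r=0.5577$,
\[
4\sqrt3+5\lambda>9.62179,\quad rb<0.811143,\quad s<1.194333,\quad \sin\varphi<0.990463,
\]
which gives $G>0.0004$.
(Only square roots are needed, as $\sin2\alpha=2rb/R^2$ and $\sin2\gamma=2s/R^2$.)
This proves Theorem~\ref{th:lower}.

\section{Upper bounds via two triangulations}
\label{sec:upper}

In this section $0<r\le0.155$.
From $r/R<\alpha<r/b$ and $b<R$ we get
\begin{equation}\label{eq:mu}
1<1+(2-\sqrt3\,b)r<\mu<R(1-0.7r).
\end{equation}
In particular $\mu<R^2$ and $C>0$.

The method follows the localization scheme of \cite{FM58,Hep03,BF22}: a local excess of area is defined and then shared between neighbors.
Our weights are exact for small discs packed along a large one, in the spirit of the boundary term in Oler's inequality \cite{Ole61}.
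The additional ingredient is a second triangulation, of the large centers alone.
Two large discs which are close create an excess in the first triangulation, and two which are far apart create an excess in the second.

\subsection{The slack of a triangle}

Adding discs does not lower the density, so we assume that no small disc can be added to the packing.
We use the following published facts.
\begin{itemize}
\item The centers are the vertices of a triangulation of the plane into \emph{FM-triangles} with two properties (\cite{FM58}, restated in \cite[Section~4]{BF22}).
The three discs of each triangle are externally tangent to a \emph{support disc} of radius at most $r$.
The sector of a disc inside a triangle does not cross the opposite side.
\item Among tight triangles with radii in $[r,1]$, the density is largest for the radii $1,r,r$ \cite{Flo60}.
\end{itemize}
In particular, a side of an FM-triangle has length at most $4r$, $1+3r$ or $2R$, according as it has $0$, $1$ or $2$ large ends.

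Let $|T|$ be the area of a triangle $T$, and let $\omega(T)$ be the sum of its angles at large centers.
Its \emph{slack} is
\[
\sigma(T):=|T|-\frac\mu2\,\omega(T)-\lambda .
\]
The tight triangles of types $rrr$, $1rr$, $11r$ and $111$ have slacks $0$, $0$, $\sigma_0$ and $C$.
The three sectors of $T$ have total area $\mathrm{cov}(T)=\frac12\omega(T)+\frac12r^2(\pi-\omega(T))$, whence
\begin{equation}\label{eq:id}
\frac{\mathrm{cov}(T)}{\delta_1}-|T|=\frac C\pi\,\omega(T)-\sigma(T).
\end{equation}
Write $F=\delta_1(1+\tau_F)$.
Applied to the tight triangles of types $1rr$ and $11r$, identity \eqref{eq:id} and Florian's theorem give
\begin{equation}\label{eq:flo}
\tau_F=\frac{2\alpha C}{\pi rb},\qquad \frac{2\gamma C}\pi-\sigma_0\le s\,\tau_F .
\end{equation}

The \emph{parameter} of a segment of length $\ell$ is $u:=\ell^2/4$.
For $1\le u\le b^2$ set
\[
\gamma_u:=\arccos\frac{\sqrt u}R,\qquad g(u):=k(2\gamma_u),\qquad\text{where}\quad k(\theta):=\frac{R^2}2\sin\theta-\frac\mu2\theta-\lambda ,
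\]
and set $g(u):=0$ for $u>b^2$.
For $u\le b^2$, $g(u)$ is the slack of the triangle of type $11r$ with two sides of length $R$ and a base of parameter $u$.
Its base angles are $\gamma_u$.

\begin{lemma}\label{lem:g}
The function $k$ increases on $[0,\arcsin(4r/R)]$.
The function $g$ is concave on $[1,b^2]$, with $g(1)=\sigma_0>0$ and $g(b^2)=k(2\alpha)=0$.
\end{lemma}

\begin{proof}
On the given interval, $R^2\cos\theta\ge R\sqrt{1+2r-15r^2}\ge R(1-0.7r)>\mu$, so $k'>0$.
With $\theta=2\gamma_u$ we have $g'(u)=(\mu-R^2\cos\theta)/(R^2\sin\theta)$.
This increases with $\theta$ because $\mu<R^2$, so it decreases with $u$.
The values at $1$ and $b^2$ are immediate.
Finally, $s=\frac12R^2\sin2\gamma$, $rb=\frac12R^2\sin2\alpha$ and $\gamma>\alpha$.
Hence $\gamma/s>\alpha/(rb)$, and \eqref{eq:flo} gives $\sigma_0>0$.
\end{proof}

\begin{lemma}\label{lem:slack}
Every FM-triangle $T$ has nonnegative slack. Moreover:
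\begin{enumerate}
\item[(a)] if $T$ has type $1rr$ and angle $\omega$ at its large vertex, then $\omega\le\arcsin(4r/R)$ and $\sigma(T)\ge k(\omega)$;
\item[(b)] if $T$ has type $11r$ and its two large vertices span a side of parameter $u<b^2$, then the angles $\omega,\omega'$ at these vertices are at least $\gamma_u$, and
\[
\sigma(T)\ge g(u)+\tfrac12(R^2-\mu)(\omega+\omega'-2\gamma_u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Types $rrr$ and $111$.}
A triangle with sides at least $d$ and circumradius at most $d$ has its largest angle in $[\pi/3,2\pi/3]$, hence area at least $\sqrt3d^2/4$.
Taking $d=2r$ and $d=2$ gives $\sigma(T)\ge0$ and $\sigma(T)\ge C$ respectively.

\emph{Type $1rr$.}
Let $T=OPQ$ with $O$ large and $|OP|\le|OQ|$.
Since $|PQ|\le4r<R$, the angles at $O$ and $Q$ are acute.
The altitude $y$ from $P$ thus falls on $OQ$, and $r\le y\le4r$.
Put $\theta:=\arcsin(y/R)\ge\omega$.
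From $|T|\ge Ry/2$ we get $\sigma(T)\ge k(\theta)\ge k(\omega)$, which proves (a).
If $\theta\ge2\alpha$, it also gives $\sigma(T)\ge0$.
Otherwise $r\le y\le R\sin2\alpha<2r$, and
\[
\sigma(T)\ge\frac y2\sqrt{R^2-y^2}+\frac y2\sqrt{4r^2-y^2}-\frac\mu2\arcsin\frac yR-\lambda .
\]
Each term is concave in $y$.
The sum equals $\frac12(rb-\lambda-\mu\alpha)=0$ at $y=r$.
At $y=R\sin2\alpha$ it is the slack of the tight triangle, which is also $0$.
So $\sigma(T)\ge0$.

\emph{Type $11r$.}
Let $T=OO'P$ with $P$ small, and let $u$ be the parameter of $OO'$.
The center of the support disc is equidistant from $O$ and $O'$, so it is within $s$ of their midpoint.
It is also within $2r$ of $P$.
As $s+2r<1$, the angle at $P$ is obtuse, and so $P$ has height at least $r$ above $OO'$.

Move $P$ straight towards $O$ until $|OP|=R$.
Then turn it about $O$ towards the segment $OO'$ until $|O'P|=R$.
Stop earlier if the height of $P$ reaches $r$.
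As long as the angle at $P$ is obtuse, neither $\omega$ nor $\omega'$ increases, so this angle stays obtuse.
The distance $|O'P|$ grows in the first step, so both $|OP|$ and $|O'P|$ remain at least $R$.
Along the way,
\[
d\sigma=\tfrac12(|OP|^2-\mu)\,d\omega+\tfrac12(|O'P|^2-\mu)\,d\omega' ,
\]
so the slack does not increase.
If $u<b^2$, the motion ends at the isosceles triangle, of height $\sqrt{R^2-u}>r$, and integration gives (b).
If $u\ge b^2$, it ends at height $r$.
There the area is at least $rb$ and $\omega,\omega'\le\alpha$, so the slack is at least $rb-\mu\alpha-\lambda=0$.
\end{proof}

Two close large discs need not be adjacent in the FM-triangulation, but they create slack in any case.

\begin{lemma}\label{lem:neck}
Let $O,O'$ be large centers such that $OO'$ has parameter $u<b^2$ and is not an FM-edge.
Then $u\ge R^2-4r^2$.
The FM-triangles through which the segment $OO'$ leaves $O$ and $O'$ have type $1rr$ and slack at least $g(u)$.
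No triangle arises in this way from two different pairs.
\end{lemma}

\begin{proof}
Since $|OO'|<2R$, the segment contains no other center.
It thus leaves $O$ through the interior of an FM-triangle $OPQ$ and crosses $PQ$.
Any other large center is at distance at least $\sqrt{4-u}>1.6$ from the segment.
As $1+3r<1.6$ and $2R<3.2$, both $P$ and $Q$ are small.
With $p:=|OP|\in[R,1+3r]$ and $|O'P|\ge R$,
\[
\cos\angle POO'\le\frac{p^2+4u-R^2}{4p\sqrt u}\le\frac{\sqrt u}R .
\]
The second inequality amounts to $(p-R)\big(R(p+R)-4u\big)\le0$, which holds because $R(p+R)<4$.
The same bound applies to $Q$, so the angle $\omega$ of $OPQ$ at $O$ is at least $2\gamma_u$.
Lemmas~\ref{lem:g} and \ref{lem:slack}(a) give $\sigma(OPQ)\ge g(u)$.
Also $4r\ge|PQ|\ge2R\sin\gamma_u=2\sqrt{R^2-u}$, so $u\ge R^2-4r^2$.

Finally, $\omega<33^\circ$.
Two points inside such an angle, at distances between $2$ and $2b<2.3$ from $O$, are less than $2$ apart.
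They cannot both be large centers.
\end{proof}

\subsection{The cells of the large discs}

Add \emph{virtual} points to the set of large centers until it is a maximal set with mutual distances at least $2$.
Take a Delaunay triangulation of this set and call its triangles \emph{cells}.
Cells have sides at least $2$ and circumradius at most $2$, so their angles lie in $[\pi/6,2\pi/3]$.
A cell is \emph{real} if it has no virtual vertex.

By Heron's formula, a cell whose sides have parameters $u=(u_1,u_2,u_3)$ has area
\[
A(u):=\sqrt{2(u_1u_2+u_2u_3+u_3u_1)-u_1^2-u_2^2-u_3^2}.
\]
The function $A$ is concave, being the square root of a $2\times2$ Gram determinant whose entries are linear in $u$.
On $[1,1.4]^3$ it increases in each variable.
We write $v=(v_1,v_2,v_3)$ with $v_j:=\min(u_j,1.4)$.

\begin{proposition}\label{prop:cells}
Bounded amounts of area can be transferred between adjacent cells so that the corrected area of each cell $D$ satisfies $|D|^*\ge A(v)$.
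If all $u_j\le1.4$, then $|D|^*=|D|$.
\end{proposition}

We prove this in Appendix~\ref{app:cells}.
It reduces our problem to a local inequality.

\begin{lemma}\label{lem:crit}
Let $\tau\ge0.44\,C$.
Suppose that some FM-triangles meeting $D$ are attached to each real cell $D$, that no triangle is attached to two cells, and that their total slack $\Sigma(D)$ satisfies
\begin{equation}\label{eq:local}
\tau|D|^*+\Sigma(D)\ge C .
\end{equation}
Then the packing has density at most $\delta_1(1+\tau)$.
\end{lemma}

\begin{proof}
Let $D$ be a cell with a virtual vertex, and let $\omega(D)$ be the sum of its angles at large centers.
We claim that $\tau|D|^*\ge\frac C\pi\omega(D)$.
If all $u_j\le1.4$, each angle has cosine at most $1.8/2.8$ and so exceeds $\pi/4$; then $\tau|D|^*\ge\sqrt3\,\tau>\frac34C$ proves the claim.
Otherwise $|D|^*\ge A(1,1,1.4)>1.9$, so $\tau|D|^*>\frac56C$, and the claim holds because the virtual angle is at least $\pi/6$.

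Let $N$ be the number of large centers in $[-K,K]^2$.
Sum the claim and \eqref{eq:local} over the cells meeting this square.
Triangles and cells have bounded diameters and all slacks are nonnegative, so
\[
4K^2\tau+\sum_T\sigma(T)\ge2CN-O(K),
\]
where $T$ runs over the FM-triangles meeting the square.
Summing \eqref{eq:id}, the covered area divided by $\delta_1$ is
\[
4K^2+2CN-\sum_T\sigma(T)+O(K)\le4K^2(1+\tau)+O(K).
\]
\end{proof}

The \emph{standard attachment} gives a real cell $D$ one triangle for each of its sides of parameter less than $b^2$.
If this side is an FM-edge, $D$ gets the FM-triangle lying on the same side of it as $D$.
If not, the two triangles of Lemma~\ref{lem:neck} go one to each of the two cells along this side.
In both cases the triangle meets the interior of $D$.
Provided no attached triangle has type $111$, none is attached twice, and Lemmas~\ref{lem:slack} and \ref{lem:neck} give
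\begin{equation}\label{eq:S}
\tau|D|^*+\Sigma(D)-C\ \ge\ S(v):=\tau A(v)+\sum_{j=1}^3g(v_j)-C .
\end{equation}

To estimate $S$, put $w_j:=\min(v_j,b^2)$ and $t:=\sum_j(w_j-1)/(2r)\in[0,3]$.
We have $A(1,1,1)=\sqrt3$ and $A(1,1,b^2)=\sqrt3+\Delta$.
Since $0\le\Delta\le2(r-r^2)/\sqrt3$, we also have
\[
A(1,b^2,b^2)=\sqrt{3+8r}\ge\sqrt3+2\Delta,\qquad A(b^2,b^2,b^2)=\sqrt3\,b^2\ge\sqrt3+3\Delta .
\]
Concavity on $[1,b^2]^3$ yields $A(v)\ge A(w)\ge\sqrt3+t\Delta$.
Likewise $g(v_j)\ge\sigma_0\big(1-\frac{w_j-1}{2r}\big)$.
Therefore
\begin{equation}\label{eq:lin}
S(v)\ge\tau(\sqrt3+t\Delta)+(3-t)\sigma_0-C .
\end{equation}

\subsection{Proof of Theorem~\ref{th:upper} and Corollary~\ref{cor:rate}}

Let $r<r_8$, and let $\tau$ be the maximum in the definition of $U$.
Since $\sqrt3+3\Delta<2.17$, we have $\tau\ge0.44\,C$.
There is no FM-triangle of type $111$, because its support disc would have radius at least $r_8$.
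The right-hand side of \eqref{eq:lin} is affine in $t$, and it is nonnegative at $t=0$ and $t=3$ by the choice of $\tau$.
So \eqref{eq:S} and Lemma~\ref{lem:crit} give $\delta(r)\le U(r)$.

We now compare $\tau$ with $\tau_F$, using $rb/\alpha<R^2$.
First, \eqref{eq:flo} gives
\[
C-3\sigma_0\le3\tau_F\Big(s+\Big(\frac\pi6-\gamma\Big)\frac{rb}\alpha\Big)<3\tau_F\tan\frac\pi6=\sqrt3\,\tau_F .
\]
Here we used $\gamma<\pi/6$, $s=\tan\gamma$, $R^2=\tan'\gamma$ and the convexity of the tangent.
Second, $C/\tau_F<\frac\pi2R^2<\sqrt3+3\Delta$.
Indeed, the last inequality compares a convex function of $r$ with a concave one, and it holds at $r=0$ and at $r=0.155$ (where $2.10<2.16$).
Hence $U<F$.

At $r_9$, a triangle of three tangent large discs splits into seven tight triangles: three of type $11r$, three of type $1rr$ and one of type $rrr$.
Adding their slacks gives $C-6\lambda=3\sigma_0$, so the first term of the maximum is $6r_9^2$.
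It is the larger term, because $6r_9^2\Delta>\sigma_0$ (Table~\ref{tab:values}).
Thus $U(r_9)=\delta_1(1+6r_9^2)$, which is the density of the triangulated packing.
This proves Theorem~\ref{th:upper}.

For the corollary, $U\le\delta_1(1+C/\sqrt3)\le\delta_\infty-\delta_1^2(\mu-1)$, and \eqref{eq:mu} gives the left inequality.
The right one is a standard averaging argument.
In the hexagonal packing of large discs, the points at distance at least $R$ from all centers form a set of density at least $1-\delta_1R^2$.
Some translate of the hexagonal packing of small discs has at least this proportion of its centers in that set.
Keeping these discs gives $\delta(r)\ge\delta_1+\delta_1(1-\delta_1R^2)=\delta_\infty-(2+r)\delta_1^2r$.

\section{Exact values around $r_8$ and $r_9$}
\label{sec:exact}

Let $(r_*,n_*)$ be $(r_8,1)$ or $(r_9,3)$.
For $r$ near $r_*$, define $\tau=\tau(r)$ so that $\delta_1(1+\tau)$ is the value claimed in Theorem~\ref{th:exact}.
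This function is continuous.
At $r=r_*$ we have $\tau=2n_*r_*^2$ and, by adding the slacks in one hole as above,
\begin{equation}\label{eq:star}
C-3\sigma_0=2n_*\lambda=\sqrt3\,\tau .
\end{equation}
Table~\ref{tab:values} shows that $\tau>0.44\,C$ near $r_*$.

\begin{table}[hbt]
\centering
\begin{tabular}{|c|cccccc|}
\hline
$r$ & $\lambda$ & $\mu$ & $C$ & $\sigma_0$ & $\tau$ & $\Delta$\\
\hline
$r_9$ & $0.017676$ & $1.013058$ & $0.123068$ & $0.005671$ & $0.061231$ & $0.101869$\\
$r_8$ & $0.041452$ & $1.008869$ & $0.105871$ & $0.007656$ & $0.047865$ & $0.144934$\\
\hline
\end{tabular}
\caption{The constants at $r_9$ and $r_8$, to within $10^{-6}$.}
\label{tab:values}
\end{table}

\subsection{The optimal packings}

These packings are known \cite{Fer21}.
For $r\le r_*$, shrink the small discs of the triangulated packing.
For $r>r_8$, take the acute triangle with two sides of length $2$ and circumradius $R$, which has area $4s/R^2$, and put a small disc at its circumcenter.
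For $r>r_9$, take three mutually tangent small discs and the three large discs tangent to two of them; the large centers form an equilateral triangle of side $r+\sqrt3\,b$.
In the last two cases, for $r$ near $r_*$, the triangle has sides at least $2$ and contains its small discs.
Half-turns about the midpoints of the sides produce a packing of the claimed density.

It remains to prove the upper bound, by checking \eqref{eq:local}.
Fix $\eta\in(0,0.01]$, to be chosen in Subsection~\ref{sec:closed} independently of $r$.
We call a real cell, or its triple $v$,
\begin{itemize}
\item \emph{closed} if all $v_j<1+\eta$;
\item \emph{critical} if $r_*=r_8$ and, up to order, $v_1,v_2<1.01$ and $1.29<v_3<1.4$;
\item \emph{ordinary} otherwise.
\end{itemize}
From now on $r$ is close enough to $r_*$, depending on $\eta$.

Since $1.01<R^2-4r^2$, the sides of a closed cell are FM-edges by Lemma~\ref{lem:neck}.
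We attach to a closed cell all the FM-triangles that it contains, and we use the standard attachment for the other real cells.
A triangle attached to one of the latter meets its interior, so it does not lie in a closed cell.

It does not have type $111$ either.
Indeed, an FM-triangle of type $111$ has circumradius at most $R$, so it can only exist for $r\ge r_8$, and its sides tend to $2$ as $r\to r_8$.
Every point of its circumdisc is then at distance less than $2$ from one of its vertices, so it is a closed cell.
Thus no triangle is attached twice, and \eqref{eq:S} holds for ordinary and critical cells.

\subsection{Ordinary and critical cells}

\begin{lemma}\label{lem:ord}
At $r=r_*$ we have $S>-0.0022$ on $[1,1.4]^3$, and $S(v)>0$ unless $v$ is critical or $v=(1,1,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lin} and \eqref{eq:star}, $S(v)\ge t(\tau\Delta-\sigma_0)$.
At $r_9$ we have $\tau\Delta-\sigma_0>0.0005$, and we are done.
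At $r_8$ we have $\tau\Delta-\sigma_0>-0.00073$, so $S>-0.0022$.
We also find $g(1.01)>0.0105$ and $g(1.29)>0.012$.
By concavity, $g\ge\sigma_0$ on $[1,1.01]$ and $g\ge\sigma_0+0.0028$ on $[1.01,1.29]$.
There are four cases.

If some $v_j$ lies in $[1.01,1.29]$, then \eqref{eq:lin} underestimates $g(v_j)$ by at least $0.0028$, so $S(v)>0$.

If two coordinates exceed $1.29$, replace $v$ by $w$, which does not increase $S$.
Up to order, $w\in[1,b^2]\times[1.29,b^2]^2$, where $S$ is concave.
The vertices of this box with a coordinate $1.29$ fall under the first case.
At the other two,
\[
S(1,b^2,b^2)=\tau(\sqrt{3+8r}-\sqrt3)-2\sigma_0>0.0003,
\]
\[
S(b^2,b^2,b^2)=2\sqrt3\,r\tau-3\sigma_0>0.002 .
\]

If all $v_j<1.01$, then $S(v)\ge\tau(A(v)-\sqrt3)$, which is positive unless $v=(1,1,1)$.

Otherwise, up to order, $v_1,v_2<1.01$ and $v_3>1.29$.
Then $v$ is critical, or $v_3=1.4$ and $S(v)\ge\tau(\sqrt{3.64}-\sqrt3)-\sigma_0>0.0007$.
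\end{proof}

The ordinary triples form a compact set, and $S$ is continuous in $(r,v)$.
So for $r$ near $r_*$, inequality \eqref{eq:local} holds for ordinary cells, and $S>-0.0025$ everywhere.
The next lemma then gives \eqref{eq:local} for critical cells.

\begin{lemma}
For $r$ near $r_8$, a critical cell $D$ satisfies $\Sigma(D)\ge\sum_jg(v_j)+0.0025$.
\end{lemma}

\begin{proof}
Let $OO'$ and $OO''$ be the two sides of parameter less than $1.01$.
They are FM-edges, with attached triangles $OO'P$ and $OO''P'$ of type $11r$.
On both sides, $29.4^\circ<\gamma_u<30.1^\circ$.
Since $\frac12(R^2-\mu)\frac{\pi}{180}>0.0025$, Lemma~\ref{lem:slack}(b) gives the result unless the four base angles of these two triangles all lie between $29.4^\circ$ and $31.1^\circ$.

Suppose that they do.
The angle of $D$ at $O$ has cosine between $0.3$ and $0.365$, so it lies between $68^\circ$ and $72.6^\circ$.
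Hence $5^\circ<\angle POP'<13.8^\circ$.
By the law of sines,
\[
1.15<R\le|OP|,|OP'|\le2.01\,\frac{\sin31.1^\circ}{\sin58.8^\circ}<1.22 .
\]
Therefore $0<|PP'|^2\le0.07^2+(2.44\sin6.9^\circ)^2<0.092<4r^2$.
The small discs at $P$ and $P'$ are distinct and overlap, a contradiction.
\end{proof}

\subsection{Closed cells}
\label{sec:closed}

A closed cell $D$ containing $n$ small centers is made of $2n+1$ FM-triangles, so
\begin{equation}\label{eq:sum}
\Sigma(D)=|D|-\sqrt3+C-2n\lambda .
\end{equation}
As $|D|^*=|D|$, inequality \eqref{eq:local} becomes
\begin{equation}\label{eq:closed}
(1+\tau)|D|\ge\sqrt3\,(1+2nr^2).
\end{equation}
We have $\Sigma(D)\ge0$ and $|D|-\sqrt3\le\sqrt3\,\eta<0.0174$.
At $r_*$ we have $C-2(n_*+1)\lambda=3\sigma_0-2\lambda<-0.018$.
So \eqref{eq:sum} forces $n\le n_*$ for $r$ near $r_*$.
If $n<n_*$ or $r\le r_*$, then $\tau\ge2nr^2$, and \eqref{eq:closed} follows from $|D|\ge\sqrt3$.
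Two cases are left.

\medskip
\emph{Case $r>r_8$ and $n=1$.}
Here \eqref{eq:closed} reads $|D|\ge4s/R^2$.
The cell contains a point at distance at least $R$ from its three vertices, so its circumradius $\rho$ is at least $R$.
Also $\rho<\sqrt2$, since $D$ is closed.
Its angles $\theta_j$ are at least $\arcsin(1/\rho)$, and $|D|=2\rho^2\prod_j\sin\theta_j$.
As $\log\sin$ is concave, for fixed $\rho$ this product is smallest when two angles equal $\arcsin(1/\rho)$.
Hence $|D|\ge4\sqrt{\rho^2-1}/\rho^2$.
This expression increases with $\rho$ up to $\sqrt2$, so $|D|\ge4s/R^2$.

\medskip
\emph{Case $r>r_9$ and $n=3$.}
Here \eqref{eq:closed} reads $|D|\ge\frac{\sqrt3}4(r+\sqrt3\,b)^2$.
Let $\mathcal H$ be the configuration formed by the three large and three small centers of one hole of the triangulated packing at $r_9$.
As $\eta\to0$ and $r\to r_9$, equations \eqref{eq:sum} and \eqref{eq:star} give $\Sigma(D)\to3\sigma_0$.
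The three sides of $D$ carry triangles of type $11r$, and $g(u_j)\to\sigma_0$.
By Lemma~\ref{lem:slack}(b), all their base angles tend to $\gamma$.
Their apexes thus tend to the three distinct small centers of $\mathcal H$.
So the six centers of $D$ are, up to isometry, as close to $\mathcal H$ as we wish.

Near $\mathcal H$, a configuration is determined smoothly, up to isometry, by nine lengths: the three distances between small centers, and the distances from each large center to its two nearest small centers.
We claim that at $\mathcal H$ the area of the outer triangle has positive partial derivatives in all nine lengths.
By symmetry, the first three derivatives are equal, and so are the other six.
It is therefore enough to consider configurations in which the first three lengths equal $2x$ and the other six equal $p$.
The outer triangle is then equilateral, with circumradius $x/\sqrt3+\sqrt{p^2-x^2}$.
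Its derivative in $p$ is positive, and its derivative in $x$ at $\mathcal H$ is $1/\sqrt3-r_9/b>0$.
This proves the claim.

The area thus increases in each length on a fixed box around the lengths of $\mathcal H$.
Choose $\eta$ so small that, for $r$ near $r_9$, the lengths of $D$ lie in this box.
They are at least $2r$ and $R$ respectively.
So $|D|$ is at least the area obtained for $x=r$ and $p=R$, which is $\frac{\sqrt3}4(r+\sqrt3\,b)^2$.

\medskip
Inequality \eqref{eq:local} now holds for all real cells, and Lemma~\ref{lem:crit} completes the proof of Theorem~\ref{th:exact}.

\section{Discussion}
\label{sec:discussion}

The question whether $\delta(r)>\delta_1$ remains open on almost all of $(0.5577,0.5666)$, since the packing of Theorem~\ref{th:lower} falls to density $\delta_1$ before $r=0.5578$.
We do not claim that this packing is optimal.
It does show that the best starting point for a flow need not be a densest packing, which may help in other gaps.

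Theorem~\ref{th:upper} holds up to $r_8$, but we have not compared it with the numerical bound of \cite{Fer21} on $[0.11,r_8)$.
For small $r$, Corollary~\ref{cor:rate} places $(\delta_\infty-\delta(r))/r$ asymptotically between $0.22$ and $1.65$.
We do not know whether this quotient converges.

The number $\varepsilon$ in Theorem~\ref{th:exact} comes from continuity arguments and we have not computed it.
The margins in Lemma~\ref{lem:ord} are thin, so this proof would only give a small value.
The conjecture of \cite{Fer21} remains open at $r_4,\dots,r_7$.
There the large discs of the optimal packing do not form a hexagonal packing, so the estimate on cells would have to be replaced.

\appendix
\section{Proof of Proposition~\ref{prop:cells}}
\label{app:cells}

Transferring area across the long side of an obtuse triangle is a classical device; compare the edge potentials of \cite{BF22}.
Call a cell \emph{flat} if one of its angles has cosine less than $-0.3$.
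Each flat cell takes an area $1/5$ from the cell across its longest side.

For an angle $\theta$ of a cell $D$, number the sides so that $u_3$ is opposite to $\theta$, and put $m:=\sqrt{u_1u_2}\ge1$.
Then
\[
|D|=2m\sin\theta,\qquad u_3=u_1+u_2-2m\cos\theta .
\]
The longest side of a flat cell thus has parameter greater than $2.6$.
In particular, a cell with all $u_j\le1.4$ neither gives nor takes.

\emph{Suppose that $D$ gives area} across its side of parameter $u_3>2.6$, and let $c:=\cos\theta$.
In a Delaunay triangulation, the two angles opposite to an edge add up to at most $\pi$, so $c>0.3$.
The circumradius is at most $2$, so $\sin\theta\ge\sqrt{u_3}/2>0.8$ and $c<0.6$.
From $u_1+u_2\le1+m^2$ we get $(m-c)^2>1.6+c^2>1.69$, that is, $m>1.3+c$.
Hence
\[
|D|>2(1.3+c)\sqrt{1-c^2}\ge3.04,
\]
because this log-concave function of $c$ is at least $3.04$ at $c=0.3$ and at $c=0.6$.
The cell gives at most three times, so $|D|^*>2.44>1.4\sqrt3\ge A(v)$.

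\emph{Suppose that $D$ gives nothing.}
If $D$ has no obtuse angle, the partial derivatives of $A$ at $u$ are nonnegative.
Concavity then gives $A(v)\le A(u)+\nabla A(u)\cdot(v-u)\le|D|$.

If $D$ has an obtuse angle $\theta$, then $v_3=1.4$.
Using $v_1+v_2\ge2\sqrt{v_1v_2}$,
\[
A(v)^2=4v_1v_2-(v_1+v_2-1.4)^2\le5.6\sqrt{v_1v_2}-1.96\le5.6m-1.96 .
\]
If $D$ is not flat, then $|D|^2\ge3.64m^2\ge5.6m-1.96$, since $m\ge1$.
If $D$ is flat, then $\theta\le2\pi/3$ gives $|D|^*\ge\sqrt3\,m+0.2$, and $(\sqrt3\,m+0.2)^2\ge5.6m-1.96$ for $m\ge1$.
In all cases $|D|^*\ge A(v)$. \hfill$\square$

\end{document}
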